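# The sharp regularity threshold and a local-time law for nodal components of monochromatic random waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Enciso, Peralta-Salas and Romaniega proved that a Gaussian solution of the Helmholtz equation on $\mathbb R^n$ whose Fourier density has $s>(n+5)/2$ derivatives has either $\sim R/\pi$ or $O(1)$ nodal components in the ball $B_R$. We show that the true threshold is $s=1/2$ for $n=2$ and $s=3(n-1)/(2n)$ for $n\ge3$, under a mild condition on the variances when $n=3,4$. Below the threshold we determine the asymptotics for all power-law variances. The growth exponent interpolates between $1$ and $n$, and the leading coefficient is a local time of the density.

## 1. Introduction

Let $n\ge2$ and $d=n-1$. Let $Y_{lm}$ be a real orthonormal basis of spherical harmonics on the unit sphere $S\subset\mathbb R^n$, and let $a_{lm}\sim\mathcal N(0,\sigma_l^2)$ be independent. Throughout, $\sigma_l>0$ for $l\ge1$, and $\sigma_l$ grows at most polynomially. Put
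$$T_l=\sum_m a_{lm}Y_{lm},\qquad f=\sum_l i^lT_l,\qquad u(r\theta)=(2\pi)^{n/2}r^{1-n/2}\sum_lJ_{l+n/2-1}(r)\,T_l(\theta).$$
Then $u=\widehat{f\,dS}$ solves $\Delta u+u=0$. Let $N(R)$ be the number of components of $u^{-1}(0)$ contained in $B_R$. Let $N(R;\Sigma)$ count those diffeomorphic to a given closed connected hypersurface $\Sigma\subset\mathbb R^n$.

### Previous results

For $\sigma_l\equiv1$, Nazarov and Sodin [NS] proved that $N(R)/R^n$ tends to a positive constant. The same holds for $N(R;\Sigma)$ [SW, CS].

Enciso, Peralta-Salas and Romaniega [EPR1] assumed
$$\sum_l(1+l)^{2s+n-2}\sigma_l^2<\infty\tag{1}$$
with $s>(n+5)/2$. They proved that $N(R)\sim R/\pi$ with probability $p_n$ and that $N(R)$ is bounded otherwise, where $p_2=1$ and $0<p_n<1$ for $n\ge3$. They also proved that only finitely many compact components are not spheres.

In [EPR2] they found the expected number of critical points for $n=2$ and $\sigma_l=l^{-\beta}$, which bounds $\mathbb EN(R)$ from above. For that model the asymptotics of $N(R)$ were known for $\beta=0$ and $\beta>4$, and they pose the other regimes as an open problem.

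For cut-off fractional fields on compact manifolds, a related model, Rivera [R] obtained the Nazarov–Sodin law at negative regularity and the order of the mean at regularity zero.

### New results

Set
$$s_2=\frac12,\qquad s_n=\frac{3(n-1)}{2n}\quad(n\ge3),$$
and consider the conditions
$$(B_s):\ \sum_{l\ge\lambda}l^{n-2}\sigma_l^2=O(\lambda^{-2s}),\qquad\qquad (P_s):\ \sigma_l^2=O(l^{-d-2s}).$$
For $s>0$, each of (1) and $(P_s)$ implies $(B_s)$. If $\sigma_l$ is eventually non-increasing, $(B_s)$ implies $(P_s)$.

**Theorem 1.**

(a) *Assume $(P_s)$ with $s>0$, or $(B_s)$ with $s>1/6$. Then $f$ is a.s. continuous, and the event $E=\{f\text{ has no zero}\}$ has positive probability. Almost surely on $E$, all but finitely many nodal components are radial graphs over $S$, and $N(R)=R/\pi+O(1)$.*

(b) *Assume $(B_s)$ with $s\ge s_n$. If $n\in\{3,4\}$, assume also either that $s>7/6$, or that $s>1$ and $(P_s)$ holds. Then $\mathbb P(E)=1$ for $n=2$ and $\mathbb P(E)<1$ for $n\geq 3$. Almost surely off $E$, the nodal set has finitely many components, exactly one of which is noncompact.*

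Now suppose $\sigma_l^2\sim l^{-d-2H}$ with $H<s_n$. Let $\mathbf j=f$ if $0<H\le1$, and $\mathbf j=(f,\nabla f)$ if $H>1$. Let $\gamma_\varepsilon$ be the uniform probability density on the $\varepsilon$-ball of $\mathbb R^2$ or $\mathbb R^{2n}$, respectively. The *local time* of $\mathbf j$ at zero is
$$\mathcal L=\lim_{\varepsilon\to0}\mathcal L_\varepsilon,\qquad \mathcal L_\varepsilon=\int_S\gamma_\varepsilon(\mathbf j(\theta))\,d\theta .$$
For $H\le0$ set $\mathcal L=|S|$.

**Theorem 2.** *Let $\sigma_l^2\sim l^{-d-2H}$ with $H<s_n$. Then $\mathcal L$ exists as an $L^2$ limit and $\mathbb E\mathcal L>0$. There are constants $\nu,\nu_\Sigma\in(0,\infty)$, depending only on $n$, $H$ and $\Sigma$, such that*
$$\frac{N(R)}{A(R)}\to\nu\mathcal L,\qquad \frac{N(R;\Sigma)}{A(R)}\to\nu_\Sigma\mathcal L\qquad\text{in }L^1,$$
*where*
$$A(R)=\begin{cases}R^n,&H<0,\\ R^n/\log R,&H=0,\\ R^{n-2H},&0<H<1,\\ R^{n-2}/(\log R)^{n-1},&H=1,\\ R^{3n-2-2nH},&H>1.\end{cases}$$

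In all cases $A(R)/R\to\infty$. Given $s<s_n$, choose $H\in(s,s_n)$. Then (1) holds, but $\limsup N(R;\Sigma)/R=\infty$ with positive probability for every $\Sigma$. So $s_n$ cannot be lowered in any dimension. In particular, **for $n\neq3,4$, condition (1) implies the conclusion of [EPR1] if and only if $s\ge s_n$.**

In the planar model of [EPR2], $H=\beta-\frac12$, and the theorems cover every $\beta$. The scale of $N(R)$ is $R^2$ for $\beta<\frac12$, $R^2/\log R$ for $\beta=\frac12$, and $R^{3-2\beta}$ for $\frac12<\beta<1$. For $\beta\ge1$, $N(R)=R/\pi+O(1)$ almost surely.

The only power law we leave open is $(n,H)=(3,1)$. For $n=3,4$ and $s\le7/6$, we also do not treat irregular sequences that satisfy $(B_s)$ but not $(P_s)$.

### Method

Far from the origin, $u$ resembles a plane wave with a slowly varying complex amplitude. Lemma 5 shows that nodal domains are large unless this amplitude and its gradient are both small. The exponent $s_n$ is the regularity at which $(f,\nabla f)$, or $f$ itself when $n=2$, stops having zeros.

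Several ingredients adapt known ideas. Localising the count follows [NS], and pinning the field near zero appears in [R]. Local times arise as limits of crossing counts in [AF]. Lemma 8 is a soft form of Talagrand's covering argument [T, DMX]. Lemma 6 is a crude relative of the local Courant theorem of [CLMM].

## 2. Preliminaries

All Gaussian objects are centred, $\|\cdot\|_p$ is the $L^p(\mathbb P)$ norm, and $\mathbb C$ is identified with $\mathbb R^2$. We use two standard facts about a smooth Gaussian field $X$.

**(G1)** Suppose $\|X(x)\|_2+\|\nabla X(x)\|_2\le\sigma$ on a union of $V$ unit boxes. Then $\|\sup|X|\|_p\le C_pV^{1/p}\sigma$ for $p>n$, by Sobolev embedding.

**(G2)** Where $X$ has positive variance, its zero set is a.s. regular. Indeed, near $x_0$ write $X=X(x_0)\phi+X'$ with $X'$ independent of $X(x_0)$, and apply Sard's theorem to $X'/\phi$.

Consecutive Bessel functions have no common positive zero, and $\nabla u(0)\ne0$ a.s. Hence $u^{-1}(0)$ is a.s. regular. Each nodal component then separates $\mathbb R^n$, so the adjacency graph of the nodal domains is a tree. Taking outer boundaries identifies the nodal domains with closure in $B_R$ with the nodal components in $B_R$. By Faber–Krahn, bounded nodal domains have volume at least some $\mathsf v=\mathsf v(n)>0$.

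**Lemma 3.** *Let $(\zeta,X)$ be jointly Gaussian, with $\zeta\in\mathbb R^q$ nondegenerate. Let $K=\|X\|$ for a continuous seminorm, with $\mathbb EK^2\le a$. Then*
$$\mathbb P(|\zeta|\le K)\le C_q\,a^{q/2}(\det\operatorname{Cov}\zeta)^{-1/2}.$$
*If $\operatorname{Cov}\zeta\ge4aI$, the same bound holds for $\mathbb E[(K/|\zeta_1|)^{1/2};\,|\zeta|\le K]$.*

*Proof.* Scale so that $a=1$, and first suppose $\operatorname{Cov}\zeta\ge4I$. Write $X=B\zeta+X'$ with $X'$ independent of $\zeta$. For a linear functional $\ell$ with $|\ell|\le\|\cdot\|$ we have $4|B^*\ell|^2\le\operatorname{Var}\ell(X)\le1$. Hence $\|B\zeta\|\le|\zeta|/2$, and $|\zeta|\le K$ forces $K\le2\|X'\|$.

Condition on $X'$ and bound the density of $\zeta$ by its maximum. Both quantities are then at most $C(\det\operatorname{Cov}\zeta)^{-1/2}\mathbb E\|X'\|^q$. The last moment is bounded, by Jensen's inequality and the equivalence of Gaussian moments. In general, project $\zeta$ onto the eigenspaces with eigenvalue at least $4$. ∎

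### The complex amplitude

Let $r_0=\pi d/4$, $j_l(r)=\sqrt{\pi r/2}\,J_{l+n/2-1}(r)$ and $Z_l=e^{i(r-r_0)}(j_l+ij_l')$. Define
$$v=\frac{r^{d/2}u}{2(2\pi)^{d/2}}=\sum_lj_lT_l,\qquad F=e^{i(r-r_0)}(v+i\partial_rv)=\sum_lZ_lT_l .$$
Thus $v=\operatorname{Re}(e^{-i(r-r_0)}F)$. When applied to $F$, $f$ or $T_l$, the symbol $\nabla$ denotes the derivative on $S$.

Put $\lambda_l=l+n$ and $\tau_l^2=\mathbb ET_l(\theta)^2\sim c\,l^{n-2}\sigma_l^2$. Isotropy and elliptic estimates give $\|\nabla^jT_l(\theta)\|_2\le C_j\lambda_l^j\tau_l$. Let $s'=s$ when $(P_s)$ is assumed, for any real $s$. Let $s'=s-\frac16$ when only $(B_s)$ is assumed.

**Lemma 4.** (i) *For $\lambda_l\le r/2$ and $m\ge1$,*
$$|Z_l|=1+O(\lambda_l^2/r^2),\qquad Z_l^{(m)}=O(\lambda_l^2/r^2),$$
$$Z_l=i^l+O(\lambda_l^2/r),\qquad Z_{l+1}=iZ_l+O(\lambda_l/r).$$
*In particular, for $m,j\geq0$,*
$$\|r^{-j}\partial_r^m\nabla^j(Z_lT_l)\|_2\le C\tau_l(\lambda_l/r)^{\min(2,\,2m+j)}.\tag{2}$$

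(ii) *Let $F^{\rm hi}$ be the part of $F$ formed by any fixed set of degrees $l\ge\varepsilon R$. At radii in $[R/2,2R]$,*
$$\|R^{-j}\partial_r^m\nabla^jF^{\rm hi}\|_2\le C_{\varepsilon,m,j}R^{-s'}.\tag{3}$$

*Proof.* (i) We have $j_l''+(1-q)j_l=0$ with $q=((l+n/2-1)^2-\frac14)/r^2$, and $Z_l\to i^l$ as $r\to\infty$. The energy $e=j_l'^2+(1-q)j_l^2$ tends to $1$ and satisfies $|e'|=|q'|j_l^2\le2|q'|e$. This gives the first estimate.

The next two follow from $Z_l'=iqe^{i(r-r_0)}j_l$. The last follows from the recurrences
$$j_{l+1}=-j_l'+\tfrac{l+d/2}{r}j_l,\qquad j_{l+1}'=j_l-\tfrac{l+d/2}rj_{l+1}.$$

(ii) By interior elliptic estimates for $u^{\rm hi}$, it suffices to bound the variance of $v^{\rm hi}$ at radii comparable to $R$. Under $(B_s)$, use Landau's bound $|J_\alpha(r)|\le r^{-1/3}$, valid for all $\alpha\ge0$ [L].

Under $(P_s)$, let $e_x(\xi)=e^{ix\cdot\xi}$, and let $\Pi_l$ be the projection of $L^2(S)$ onto degree $l$. Then
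$$\mathbb E\,u(x)u(x')=\sum_l\sigma_l^2\langle\Pi_le_x,e_{x'}\rangle,\tag{4}$$
and likewise for partial sums. For $l\ge\varepsilon R$ we have $\sigma_l^2\le CR^{-d-2s}(l/R)^{4p}$ with a fixed integer $p\geq 0$. Also $\|(R^{-2}\Delta_S)^pe_x\|_{L^2(S)}\le C$. Hence $\operatorname{Var}u^{\rm hi}\le CR^{-d-2s}$. ∎

## 3. Two deterministic lemmas

In coordinates $(t,y)\in\mathbb R\times\mathbb R^d$, and for $L\ge1$, let
$$Q_L=\{|t|\le1,\ |y|\le L\},\qquad Q_L^*=\{|t|\le4,\ |y|\le2L\}.$$
For a smooth real function $w$, set $g=e^{it}(w+i\partial_tw)$, so that $w=\operatorname{Re}(e^{-it}g)$. Put $z=g(0)$. According to a chosen *order* $k\in\{1,2\}$, define
$$\begin{aligned}k=1:&\quad b=0,&K_L&=\|g-z\|_{C^2(Q_L^*)};\\ k=2:&\quad b=\nabla_yg(0),&K_L&=L\,\|(\partial_tg,\nabla_yg-b)\|_{C^1(Q_L^*)}.\end{aligned}$$
Let $M=|z|+L|b|$. Call $w$ *$L$-good* if $K_L<\eta M$, where $\eta=\eta(n)>0$ is small.

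**Lemma 5.** *If $w$ is $L$-good, every component of $\{w\ne0\}\cap Q_L^*$ that meets $Q_L$ contains a translate of $\{|t|\le c,\ |y|\le cL\}$ on which $|w|\ge cM$. Here $c=c(n)>0$.*

*Proof.* Take $p=(t_p,y_p)\in Q_L$ with, say, $w(p)>0$. Move the origin to $p$, multiply $g$ and $b$ by $e^{-it_p}$, and let $z$ be the new value $g(0)$.

Since $|z|$ changes by at most $L|b|+2K_L$, the new $M$ is comparable to the old one. The bound on $K_L$ persists, up to a constant, on $\{|t|\le3,\ |y|\le L\}$. Put $m=|z|+|b|$.

*Step 1. A segment of length at most $1/4$ in $\{w>0\}$ joins $0$ to a point $p_1=(t_1,y_1)$ with $w(p_1)\ge c_1m$.*

Normalise $m=1$. On the unit ball, $w$ is $C\eta$-close in $C^2$ to $P=\operatorname{Re}(e^{-it}(z+b\cdot y))$. By compactness of the set of such $P$, it suffices to prove the claim for all $w$ sufficiently close to a fixed $P$.

- If $P(0)\neq0$, take $p_1=0$.
- If $P(0)=0$ and $\nabla P(0)\ne0$, move in the direction $\nabla P(0)$.
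- Otherwise $P=(\beta\cdot y)\sin t$ with $|\beta|=1$. Then $w$ is uniformly convex near $0$ along the line $\mathbb R(1,\beta)$. Move along it in a direction in which the derivative of $w$ at $0$ is nonnegative.

If $k=1$, the lemma now follows from $|w-\operatorname{Re}(e^{-it}z)|\le C\eta|z|$.

*Step 2, for $k=2$.* Let $z_1=g(p_1)$, so that $|z_1|\asymp m$. Choose a real unit vector $e$ with $|b\cdot e|\ge|b|/\sqrt d$ and $\operatorname{Re}(\bar z_1\,b\cdot e)\ge0$.

For $0\le a\le L/2$, put $h(a)=z_1+a\,b\cdot e$. Then $|h(a)|\ge c(m+a|b|)$ and $|\arg(h(a)/z_1)|<\pi/2$. Consider the path
$$a\mapsto\big(t_1+\arg(h(a)/z_1),\ y_1+ae\big).$$
Along it,
$$\operatorname{Re}(e^{-it}h(a))=|h(a)|\,\frac{w(p_1)}{|z_1|}\ge c(m+a|b|),$$
$$|g-h(a)|\le C\eta\frac ML(1+a)\le C\eta(m+a|b|).$$
For small $\eta$, the path therefore stays in $\{w>0\}$ and ends at a point where $w\ge cM$. That point has $|t|\le2$ and $|y|\le3L/4$. The bounds $|\partial_tw|\le CM$ and $|\nabla_yw|\le CM/L$ give the required box. ∎

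For a base point $r\theta$, identify $T_\theta S$ isometrically with $\mathbb R^d$ and set
$$\Psi(t,y)=(r+t)\exp_\theta(y/r).$$
For $1\le L\le r/10$, call $\Psi(Q_L)$ a *cell of radius $r$ and size $L$*. The cell is *good* if $v\circ\Psi$ is $L$-good, and *bad* otherwise. By Lemma 5 and a comparison of volumes,
$$\text{a good cell meets at most $C(n)$ nodal domains.}\tag{5}$$

**Lemma 6.** *Let $B=B(x,2)$ and $I=\int_B(\sup_B|u|/|u(x')|)^{1/2}dx'$. At most $C(n)\,I$ nodal domains meet $B(x,1)$.*

*Proof.* Normalise $\sup_B|u|=1$. For a nodal domain $D$, put
$$\psi=|u|1_D,\qquad V=|D\cap B|,\qquad B^i=B(x,1+2^{-i}),\qquad m_i=\sup_{B^i}\psi.$$
Then $|D\cap B^i|\le\min(V,Im_i^{1/2})\le(VI)^{1/2}m_i^{1/4}$.

The function $\psi\, e^{x_{n+1}}$ is subharmonic on $\mathbb R^{n+1}$, so the mean value inequality gives
$$m_{i+1}\le C2^{ni}(VI)^{1/2}m_i^{5/4}.$$
If $C(VI)^{1/2}\le2^{-4n}$, induction gives $m_i\le2^{-4ni}$, so $D$ misses $B(x,1)$. Thus every domain meeting $B(x,1)$ has $V\ge c/I$. ∎

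## 4. Proof of Theorem 1

In part (a) we have $s'>0$. In part (b) we have $s'>0$ for $n=2$ and $s'>1$ for $n\ge3$, since $s_n>7/6$ when $n\ge5$.

**Lemma 7.** *The following hold a.s., uniformly on $S$ as $r\to\infty$. If $s'>0$, then $f\in C^0$, $F\to f$ and $\partial_rF\to0$. If $s'>1$, then also $f\in C^1$, $\nabla F\to\nabla f$, and*
$$r|\partial_rF|+r|\partial_r^2F|+|\nabla\partial_rF|+r^{-1}|\nabla^2F|\to0.$$

*Proof.* For dyadic $R$, let $f^R=\sum_{l\le R/8}i^lT_l$. Work on $[R,2R]\times S$ with the metric $dr^2+R^2d\theta^2$. This region consists of $O(R^n)$ unit boxes.

Let $j\in\{0,1\}$ with $j<s'$. By Lemma 4, the field $\nabla^j(F-f^R)$ and its first derivatives in this metric have variance at most
$$C\sum_{l\le R/8}\tau_l^2\lambda_l^{2j}\min(1,\lambda_l^2/R)^2+CR^{2(j-s')}=O(R^{-c})$$
for some $c>0$. A bound $O(R^{-c})$ also holds for $\nabla^j(f^{2R}-f^R)$ and its first derivatives.

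By (2) and (3), when $2m+i\ge2$ the field $R^{j-i}\partial_r^m\nabla^iF$ has variance at most
$$CR^{2j}\Big(\sum_{l\le R/8}\tau_l^2(\lambda_l/R)^4+R^{-2s'}\Big)=O(R^{-c}).$$
By (G1) with large $p$, the suprema of all these fields are a.s. summable over dyadic $R$. ∎

**Proof of (a).** On $E$, $f$ has a continuous argument. For $n\ge3$ this holds because $S$ is simply connected. For $n=2$ the symmetry $f(-\theta)=\overline{f(\theta)}$ forces winding number zero.

By Lemma 7, for large $r$ we can write $v=|F|\cos(r-r_0-\Theta)$, where $|F|>0$, $\Theta$ is bounded, and $|\partial_r\Theta|\le\frac12$. For each large integer $m$, the equation $r-r_0-\Theta=(m+\frac12)\pi$ defines a smooth radial graph within $O(1)$ of $\{r=m\pi\}$. All other components lie in a fixed ball, so there are finitely many of them.

The support of the law of $f$ in $C^0$ contains every continuous mean-zero function with the above symmetry. One such function is $e^{i\lambda\theta_1}$, where $\lambda$ is a positive zero of $J_{n/2-1}$. Hence $\mathbb P(E)>0$. ∎

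**Lemma 8.** *Under the assumptions of (b), almost surely $f$ has no zero if $n=2$, and $(f,\nabla f)$ has no zero if $n\ge3$.*

*Proof.* Let $(k,q)=(1,2)$ if $n=2$, and $(k,q)=(2,2n)$ otherwise. Call $(\partial^jf)_{j<k}\in\mathbb R^q$ the jet. Decreasing $s$ if necessary, assume $s\geq s_n$ and $a:=s-k+1\in(0,1)$.

Work in a coordinate cube $[0,1]^d$. Split $f=f_{\le2}+f_{>2}$ by degree, and put $h=\partial^{k-1}f_{>2}$. By $(B_s)$,
$$\mathbb E|h(x)-h(x')|^2\le C|x-x'|^{2a}.$$
For a dyadic cube $Q$ of side $\delta$ and corner $x_Q$, let $\xi_Q$ be the supremum norm of
$$y\mapsto\delta^{-a}\big(h(x_Q+\delta y)-h(x_Q)\big),\qquad y\in[0,1]^d.$$
By Kolmogorov's criterion these fields form a tight family, and each moment of $\xi_Q$ is bounded uniformly in $Q$.

Fix $x$, and let $Q_m(x)$ be the cube of side $2^{-m}$ containing it. Since $a<1$, changing finitely many coefficients does not affect $\liminf_m\xi_{Q_m(x)}$. This variable is therefore a.s. constant. Any subsequential limit of the rescaled fields is a centred Gaussian, and so charges every ball about $0$. Thus $\limsup_m\mathbb P(\xi_{Q_m(x)}<\varepsilon)>0$ for every $\varepsilon>0$. It follows that
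$$\liminf_m\xi_{Q_m(x)}=0\quad\text{a.s.}\tag{6}$$

Condition on $f_{>2}$. Suppose that $\|f_{\le2}\|_{C^2}\le M$ and that the jet of $f$ vanishes somewhere in $Q$. Put $\varrho=\delta^a\xi_Q+M\delta$. Then $|\partial^{k-1}f(x_Q)|\le C\varrho$, and if $k=2$ also $|f(x_Q)|\le C\delta\varrho$.

The jet of $f_{\le2}$ at $x_Q$ has bounded density, because $\sigma_1,\sigma_2>0$. The conditional probability of the supposed event is therefore at most $C\varrho^2$ if $k=1$, and $C\delta^2\varrho^{2n}$ if $k=2$. The condition $s\ge s_n$ says exactly that $2a\ge d$, respectively $2+2na\ge d$. In both cases the probability is at most
$$C|Q|(\xi_Q+M\delta^{1-a})^q.$$

Partition $[0,1]^d$ into the maximal cubes of generations $m_0,\dots,m_1$ with $\xi_Q\le\varepsilon$, together with the remaining cubes of generation $m_1$. This partition depends only on $f_{>2}$. So the probability that $\|f_{\le2}\|_{C^2}\le M$ and the jet has a zero is at most
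$$C(\varepsilon+M2^{-m_0(1-a)})^q+C\int\mathbb E\Big[(\xi_{Q_{m_1}(x)}+M)^q;\ \min_{m_0\le m\le m_1}\xi_{Q_m(x)}>\varepsilon\Big]dx.$$
The integral tends to $0$ as $m_1\to\infty$, by (6) and Cauchy–Schwarz. Then let $m_0\to\infty$, $\varepsilon\to0$ and $M\to\infty$. ∎

This proves (b) for $n=2$. Let $n\ge3$. The function $\theta_1\theta_n+i\theta_2$ lies in the support of $f$ and has a regular zero, so every nearby continuous function has a zero. Hence $\mathbb P(E)<1$.

Lemma 8 does not make the zeros of $f$ regular. The next lemma is a substitute.

**Lemma 9.** *Let $U(t,\theta)=\operatorname{Re}(e^{-it}f(\theta))$. Almost surely off $E$, the sets $\{U>0\}$ and $\{U<0\}$ are connected in $\mathbb R\times S$.*

*Proof.* Let $h_1,h_2$ be the real and imaginary parts of $f$, in either order. We claim that a.s. $h_2$ takes both signs on $\{h_1=0\}$ in every neighbourhood of every zero of $f$.

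Take a harmonic $Y=Y_{lm}$, $l\in\{1,2\}$, occurring in $h_2$. Write $h_2=\tilde h\pm a_{lm}Y$, and condition on all other coefficients. The function $\tilde h/Y$ on the second countable space $\{h_1=0,\ Y\ne0\}$ has only countably many local extreme values. So a.s. $0$ is not a local extreme value of $h_2/Y$ there. These harmonics have no common zero, which proves the claim.

By Lemma 8, near any zero of $f$ one of the two parts, say $h_1$, is a $C^1$ coordinate. Take a small coordinate ball. By the claim, its halves $\{h_1>0\}$ and $\{h_1<0\}$ are joined through a point with $h_2>0$ and through a point with $h_2<0$. So within this ball, $\{f\neq0\}$ is dense and connected, and it contains a loop along which $f$ has winding number $\pm1$.

Consequently $\{f\ne0\}\subset S$ is connected. Because of the loop, so is its covering space $\{(t,\theta):e^{-it}f(\theta)>0\}$. Every point of $\{U>0\}$ is joined to this covering by a $t$-segment in $\{U>0\}$. Finally, $\{U<0\}$ is a translate of $\{U>0\}$. ∎

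**End of the proof of (b).** Work off $E$, with order $k=2$ and cells of size $L=\delta r$. By Lemma 8, $|f|+|\nabla f|\ge c_0>0$. By Lemma 7, uniformly in the cell,
$$M\ge\delta(c_0-o(1)),\qquad K_L\le\delta(\epsilon(\delta)+o(1))\qquad(r\to\infty),$$
where $\epsilon(\delta)\to0$ as $\delta\to0$, by uniform continuity of $\nabla f$.

Fix a small $\delta$. All distant cells of size $\delta r$ are then good. By Lemma 5 there is $c_1>0$ such that a nodal domain containing a distant point $x$ also contains a point of radius $|x|+O(1)$ at which $|v|\ge2c_1$.

By Lemma 9, the compact set $\{U\ge c_1,\ 0\le t\le4\pi\}$ lies in a compact connected subset of $\{U>0\}$. The translates of this subset by $2\pi m$, $m\ge m_0$, have connected union, and $U$ is bounded below by a positive constant on that union. Moreover $v-U(r-r_0,\cdot)\to0$ uniformly. Hence all distant points with $v\ge2c_1$ lie in a single unbounded nodal domain $D_+$. Likewise the distant points with $v\le-2c_1$ lie in a single unbounded domain $D_-$.

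All other nodal domains therefore lie in a fixed ball, and there are finitely many of them. Since $D_+$ and $D_-$ are both unbounded, some nodal component is noncompact. Any such component borders both $D_+$ and $D_-$, so it is unique by the tree property. ∎

## 5. Local structure below the threshold

From now on $\sigma_l^2\sim l^{-d-2H}$ with $H<s_n$. Then $\tau_l^2\sim c\,l^{-1-2H}$, and (3) holds with $s'=H$. Put $V_j(r)=r^{2(H-j)}$ if $j<H$, and $V_j(r)=\log(er)$ if $j=H$.

At a base point $r\theta$, let $w_r=r^Hv\circ\Psi$. Its amplitude is
$$g(t,y)=r^He^{-i(r-r_0)}F(r+t,\exp_\theta(y/r)).$$
With $z,b$ as in §3, define the order $k$, the jet $\zeta=\zeta(w)$, a weight $\omega$ and an exponent $\kappa$ as follows.

| range | $k$ | $\zeta$ | $\omega(r)$ | $\kappa$ |
|---|---|---|---|---|
| $H<0$ | $0$ | empty | $1$ | $0$ |
| $0\le H<1$ | $1$ | $z$ | $V_0^{-1}$ | $2H$ |
| $H\ge1$ | $2$ | $(z,b)$ | $V_0^{-1}V_1^{-d}$ | $2nH-2d$ |

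Empty vectors, including $\mathbf j$ when $H\le 0$, have density $1$. When $k=0$, all cells are declared bad.

We have $H<k$ and $A(R)\sim R^n\omega(R)$, and $\omega$ is regularly varying of index $-\kappa$. The hypothesis $H<s_n$ means that $\kappa<d$. Fix $\kappa'\in(\kappa,d)$.

Let $P\zeta=\operatorname{Re}(e^{-it}(z+b\cdot y))$, with absent entries set to zero. This function has jet $\zeta$. Put
$$\mathcal Rw=w-P\zeta(w),\qquad \zeta_r=\zeta(w_r),\qquad G_r=\mathcal Rw_r.$$
Primes on these objects refer to a second base point $r\theta'$.

**Lemma 10.** *For $\theta\ne\theta'$, the pair $(G_r,G_r')$ converges in law in $C^\infty_{\rm loc}$ to two independent copies of a Gaussian field $G$ depending only on $n$ and $H$. All local $C^m$ norms of $G_r$ have bounded moments.*

*Let $\mu$ be the image of $d\zeta\otimes\operatorname{Law}(G)$ under $(\zeta,G)\mapsto P\zeta+G$. Then $\mu$-a.e. $w$ has a regular zero set and $w(0)\neq0$. The support of $\mu$ contains every entire real solution of the Helmholtz equation.*

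*Proof.* Fix $\varepsilon\in(0,1)$. Call $l$ *high* if $l(l+d-1)>\varepsilon^2r^2$, and *low* otherwise. For small $\varepsilon$ and large $r$, Taylor's formula, (2) and (G1) give, in each local $C^m$ norm,
$$\mathbb E\|G_r^{\rm lo}\|^2\le Cr^{2H}\sum_{l\le\varepsilon r}\tau_l^2(\lambda_l/r)^{2k}\le C\varepsilon^{2(k-H)}.\tag{7}$$
By (3), the high parts of $w_r$ are tight and have bounded moments. It remains to compute their limiting covariance.

Let $\psi(x)=x^{-d/2-H}1_{x>\varepsilon^2}$. Uniformly over high $l$,
$$r^{d+2H}\sigma_l^2=(1+o(1))\,\psi\big(l(l+d-1)/r^2\big).$$
Consider the self-adjoint differential operators $B_r=e_{-r\theta}(-r^{-2}\Delta_S)e_{r\theta}$. Their coefficients converge smoothly to those of multiplication by $B(\xi)=1-(\theta\cdot\xi)^2$. Thus $p(B_r)a\to p(B)a$ in $L^2(S)$ for every smooth $a$ and polynomial $p$.

In particular, the spectral measures of $(B_r,a)$ converge, with all moments, to that of $(B,a)$, which is compactly supported and atomless. Hence $\|(\psi-p)(B_r)a\|\to\|(\psi-p)(B)a\|$. Polynomial approximation now gives $\psi(B_r)a\to\psi(B)a$. By (4), for any $\theta,\theta'$,
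$$r^{d+2H}\,\mathbb E\,u^{\rm hi}(r\theta+x)\,u^{\rm hi}(r\theta'+x')=\int_S\psi(B(\xi))\,e^{i(r(\theta-\theta')+x-x')\cdot\xi}\,d\xi+o(1).$$
For $\theta\ne\theta'$ this tends to zero, by the Riemann–Lebesgue lemma.

Since $\Psi-r\theta$ tends to a linear isometry, the high parts of $w_r$ and $w_r'$ converge to independent copies of a stationary field $W^\varepsilon$. Its spectral measure is $c_n|\xi_y|^{-d-2H}1_{|\xi_y|>\varepsilon}\,dS$, where $\xi=(\xi_t,\xi_y)$.

Build all $W^\varepsilon$ from one white noise. By (7), $G=\lim_{\varepsilon\to0}\mathcal RW^\varepsilon$ exists, and the stated convergence follows.

Regularity follows from (G2) if $k=0$. If $k\geq1$, it follows from the same Sard argument applied to the coefficients of $\cos t$ and $\sin t$. In both cases $w(0)$ has an absolutely continuous distribution.

Finally, the support of $G$ contains $\mathcal Rh$ whenever $h$ is the real Fourier transform of an $L^2(S)$ density vanishing near $\{\xi_y=0\}$. So the support of $\mu$ contains $h=P\zeta(h)+\mathcal Rh$. Such $h$ are dense among entire solutions, by expansion in spherical harmonics. ∎

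Let $\alpha$ be the angle between $\theta$ and $\theta'$. Put $\rho=\sin\alpha$ if $d\ge2$, and $\rho=|\sin2\alpha|$ if $d=1$. Then $\rho^{-\kappa'}$ is integrable on $S\times S$. Define
$$\hat\zeta_r=\big(r^{H-j}V_j(r)^{-1/2}\nabla^jF(r,\theta)\big)_{j<k}.$$
We have $\zeta_r=D_r\hat\zeta_r$, where $D_r$ multiplies block $j$ by $e^{-i(r-r_0)}V_j(r)^{1/2}$. Note that $\det D_r=1/\omega(r)$ and $D_r^{-1}\to0$.

**Lemma 11.** (a) *For $r\ge C$, and for $r\rho\ge C$, respectively,*
$$\operatorname{Cov}\zeta_r\ge c\operatorname{diag}V_j(r),\qquad\operatorname{Cov}(\zeta_r,\zeta_r')\ge c\operatorname{diag}V_j(r\rho).$$
*In the same ranges,*
$$(\det\operatorname{Cov}\zeta_r)^{-1/2}\le C\omega(r),\qquad(\det\operatorname{Cov}(\zeta_r,\zeta_r'))^{-1/2}\le C\omega(r)^2\rho^{-\kappa'}.\tag{8}$$

(b) *For $\rho>0$, the vector $(\mathbf j(\theta),\mathbf j(\theta'))$ has a Gaussian density $p_{\theta\theta'}\le C\rho^{-\kappa'}$. The blocks $j<H$ of $\hat\zeta_r$ converge in $L^2$ to $\mathbf j(\theta)$. If $H\in\{0,1\}$, the blocks $j=H$ of $\hat\zeta_r$ and $\hat\zeta_r'$ converge in law, jointly with the coefficients $a_{lm}$, to independent $\mathcal N(0,c_*I)$ vectors independent of those coefficients. Here $c_*=c_*(n,H)>0$.*

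*Proof.* We may assume $k\ge1$. Let $\mathbf T_l(\theta)$ be $(\nabla^jT_l(\theta))_{j<k}$, with each entry normalised to have variance one. By isotropy it is a standard Gaussian vector. Let $m_l$ be the least eigenvalue of $\operatorname{Cov}(\mathbf T_l(\theta),\mathbf T_l(\theta'))$. We claim that
$$\sum_{\lambda\le l<2\lambda}\min(m_l,m_{l+1})\ge c\lambda\qquad(\lambda\ge C/\rho).\tag{9}$$

For $d\ge2$, the correlation of $T_l$ is $P_l(\cos\alpha)$, where $P_l$ is the Gegenbauer polynomial normalised by $P_l(1)=1$. The Jacobi bounds [Sz, Theorem 7.32.2], with the differentiation formula, give
$$|P_l^{(i)}(\cos\alpha)|\le Cl^{2i}(l\rho)^{-i-(d-1)/2}\qquad(l\rho\ge1).$$
Since $|\nabla_\theta(\theta\cdot\theta')|=\rho$, the cross-covariance of $\mathbf T_l(\theta)$ and $\mathbf T_l(\theta')$ is $O((l\rho)^{-1/2})$. This gives (9).

For $d=1$ we have $k=1$ and $m_l=1-|\cos l\alpha|$. Hence
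$$\min(m_l,m_{l+1})\ge\tfrac12\sin^2(l\alpha)\sin^2((l+1)\alpha)=\tfrac18\big(\cos\alpha-\cos(2l+1)\alpha\big)^2.$$
The average of the right side over $[\lambda,2\lambda)$ is at least $\frac1{16}-C/(\lambda\rho)$, which again gives (9).

(a) Let $\Gamma_l=Z_l\otimes Z_l$, a real $2\times2$ matrix. By Lemma 4,
$$\Gamma_l+\Gamma_{l+1}=I+O(l/r)\qquad(1\le l\le r/8).\tag{10}$$
So for $l\le cr$, the degrees $l$ and $l+1$ together contribute at least
$$c\min(m_l,m_{l+1})\,l^{-1}\operatorname{diag}\big((r/l)^{2(H-j)}\big)$$
to $\operatorname{Cov}(\zeta_r,\zeta_r')$. Sum over dyadic blocks between $C/\rho$ and $cr$, using (9). This proves the two-point bound. The one-point bound is the same computation with $m_l=1$.

By the Schur complement formula, the second quantity in (8) is at most $C\omega(r)\omega(r\rho)$. Finally, $\omega(r\rho)\le C\omega(r)\rho^{-\kappa'}$.

(b) For $j<H$, Lemma 4 and dominated convergence give $\nabla^jF(r,\theta)\to\nabla^jf(\theta)$ in $L^2$. For $j=H$, (3) and (10) give
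$$\operatorname{Cov}\nabla^jF(r,\theta)=\sum_{1\le l\le r/8}\frac{2c_*+o_{l\to\infty}(1)}l\,\Gamma_l\otimes I+O(1)=c_*\log r\cdot I+o(\log r).$$

The cross-covariance between $\theta$ and $\theta'$ is $o(\log r)$. For $d\ge2$ this follows from the decay above. For $d=1$, (10) shows that $\Gamma_l/l$ has bounded variation along each parity class, so $\sum_{1\le l\le r/8}l^{-1}\Gamma_l\cos l\alpha=O_\alpha(1)$ by partial summation.

The covariance of the normalised block with each fixed $a_{lm}$ tends to zero. This gives the asserted independence. Nondegeneracy and the bound on $p_{\theta\theta'}$ follow by letting $r\to\infty$ in (8). ∎

## 6. Counting domains of bounded diameter

Let $\iota(D)$ be either $1$, or the indicator that the outer boundary of $D$ is diffeomorphic to $\Sigma$. Fix a continuous non-increasing function $\chi$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$.

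For $\Lambda\geq 1$ and a function $w$, let $D$ be the nodal domain of $w$ containing $0$, and set
$$\Phi(w)=\frac{\chi(\operatorname{diam}D/\Lambda)\,\iota(D)}{\max(|D|,\mathsf v)}.$$
Set $\Phi(w)=0$ if $w(0)=0$ or $D$ is unbounded. Write $\phi(x)=\Phi(u(x+\cdot))$. Then $\phi(r\theta)=\Phi_r(w_r)$, where $\Phi_r$ is defined like $\Phi$ but using the metric pulled back by $\Psi$.

Compact regular zero components are stable under $C^1$ perturbations. So for $\mu$-a.e. $w$,
$$\Phi_r(\tilde w_r)\to\Phi(w)\quad\text{whenever }\tilde w_r\to w\text{ in }C^1_{\rm loc}.\tag{11}$$

If $\Phi_r(w)\ne0$ and $k\geq1$, Lemma 5 shows that $w$ is not $L$-good for $L=C\Lambda$. Moreover, $g-z-b\cdot y$ is the amplitude of $\mathcal Rw$. Therefore
$$\Phi_r(w)\neq0\ \Longrightarrow\ |\zeta(w)|\le C_\Lambda\|\mathcal Rw\|,\qquad\|\cdot\|=\|\cdot\|_{C^3(Q_L^*)}.\tag{12}$$
Lemma 3 and (8) now give, for large $r$,
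$$\mathbb E\phi(r\theta)\le C_\Lambda\omega(r),\qquad\mathbb E\,\phi(r\theta)\phi(r\theta')\le C_\Lambda\omega(r)^2\rho^{-\kappa'}.\tag{13}$$
When $r\rho<C$, the second bound follows from the first.

Let $\beta_0$ be the density at zero of the $\mathcal N(0,c_*I)$ vector in Lemma 11(b), with $\beta_0=1$ if $H\notin\{0,1\}$. Set
$$c_\Lambda=\beta_0\int\Phi\,d\mu.$$
This is finite by (11) and (12).

It is also positive for large $\Lambda$. Indeed, for every $\Sigma$ some entire Helmholtz solution has a regular compact nodal component diffeomorphic to $\Sigma$ [EP, CS]. Translate this solution so that $0$ lies just inside that component, and use the support statement of Lemma 10.

**Proposition 12.** *The limit $\mathcal L$ exists in $L^2$, $\mathbb E\mathcal L>0$, and*
$$X_r:=\frac1{\omega(r)}\int_S\phi(r\theta)\,d\theta\to c_\Lambda\mathcal L\quad\text{in }L^2.$$

*Proof.* Fix $\theta,\theta'$ with $\rho>0$. We claim that
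$$\omega(r)^{-2}\,\mathbb E\,\phi(r\theta)\phi(r\theta')\to c_\Lambda^2\,p_{\theta\theta'}(0,0),\tag{14}$$
$$\omega(r)^{-1}\,\mathbb E\,\phi(r\theta)\gamma_\varepsilon(\mathbf j(\theta'))\to c_\Lambda\int\gamma_\varepsilon(x)\,p_{\theta\theta'}(0,x)\,dx.\tag{15}$$

Let $\Xi_r=(\hat\zeta_r,\hat\zeta_r')$, with density $p_r$. By Lemma 11, its covariance has a nondegenerate limit. Write
$$(G_r,G_r')=(A_r\Xi_r,A_r'\Xi_r)+(\tilde G_r,\tilde G_r'),$$
where the last pair is independent of $\Xi_r$.

The regression coefficients $A_r,A_r'$ tend to zero in every local $C^m$ norm. To see this, split the degrees as in Lemma 10. The low part of $G_r$ is small by (7). The high part of $\Xi_r$ tends to zero in $L^2$ by (3). Hence $\operatorname{Cov}(G_r,\Xi_r)\to0$, and likewise for $G_r'$. It follows that $(\tilde G_r,\tilde G'_r)$ also converges to two independent copies of $G$.

With $\Xi=(D_r^{-1}\zeta,D_r^{-1}\zeta')$, the left side of (14) equals
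$$\iint p_r(\Xi)\;\mathbb E\big[\Phi_r(P\zeta+A_r\Xi+\tilde G_r)\,\Phi_r(P\zeta'+A_r'\Xi+\tilde G_r')\big]\,d\zeta\,d\zeta'.$$
Here $p_r(\Xi)\to\beta_0^2\,p_{\theta\theta'}(0,0)$ boundedly. By (11), for a.e. $(\zeta,\zeta')$ the expectation tends to $\mathbb E\Phi(P\zeta+G)\,\mathbb E\Phi(P\zeta'+G)$.

By (12), for large $r$ the product inside the expectation vanishes unless
$$|\zeta|+|\zeta'|\le C(\|\tilde G_r\|+\|\tilde G_r'\|).$$
The probability of this event decays faster than any power of $|\zeta|+|\zeta'|$, uniformly in $r$. Dominated convergence proves (14).

For (15), repeat the argument with $\Xi_r=(\hat\zeta_r,\mathbf j(\theta'))$. Its covariance again has a nondegenerate limit, and its high part tends to zero. The second variable is not rescaled and ranges over the bounded support of $\gamma_\varepsilon$.

Since $p_{\theta\theta'}\le C\rho^{-\kappa'}$, we have
$$\mathbb E\mathcal L_\varepsilon\mathcal L_{\varepsilon'}\to\mathcal I:=\iint p_{\theta\theta'}(0,0)\,d\theta\,d\theta'\qquad(\varepsilon,\varepsilon'\to0).$$
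So $\mathcal L_\varepsilon$ converges in $L^2$ to some $\mathcal L\ge0$ with $\mathbb E\mathcal L^2=\mathcal I>0$.

By (13)–(15) and dominated convergence,
$$\mathbb EX_r^2\to c_\Lambda^2\mathcal I,\qquad \lim_{\varepsilon\to0}\lim_{r\to\infty}\mathbb EX_r\mathcal L_\varepsilon=c_\Lambda\mathcal I.$$
Expanding $\mathbb E(X_r-c_\Lambda\mathcal L_\varepsilon)^2$ finishes the proof. ∎

Let $N_\Lambda(R)=\sum_{\bar D\subset B_R}\chi(\operatorname{diam}D/\Lambda)\,\iota(D)$, summed over the nodal domains of $u$. Then
$$\int_{B_{R-\Lambda}}\phi\le N_\Lambda(R)\le\int_{B_R}\phi=\int_1^Rr^d\omega(r)X_r\,dr+O(1).$$
Proposition 12, Minkowski's inequality and regular variation give
$$\frac{N_\Lambda(R)}{A(R)}\to\frac{c_\Lambda}{n-\kappa}\,\mathcal L\quad\text{in }L^2.\tag{16}$$

## 7. Large domains are negligible

**Lemma 13.** *Let $Q$ be a cell of large radius $r$ and size $L$, and let $\mathsf n(Q)$ be the number of nodal domains meeting it. Then*
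$$\mathbb P(Q\text{ bad})\le C\omega(r)L^{\kappa'}.$$
*For $r\ge r_1(L)$ we also have $\mathbb E[\mathsf n(Q);\,Q\text{ bad}]\le C_L\,\omega(r)$.*

*Proof.* The first bound is trivial if $k=0$. Otherwise, by (2) and (3), the fields appearing in the norm $L^{1-k}K_L$ for $w_r$, and their first derivatives, have variance at most
$$C+Cr^{2H}\sum_{l\le r/8}\tau_l^2(\lambda_l/r)^{2k-2}\min(1,L\lambda_l/r)^2\le CL^{2(H-k+1)}\log(2L).$$
By (G1), $\mathbb EK_L^2\le C_\delta L^{2H+\delta}$ for every $\delta>0$.

In a bad cell, $|z|+L|b|\le K_L/\eta$. Apply Lemma 3 and (8) to $z$ if $k=1$, and to $(z,Lb)$ if $k=2$. The resulting bounds are $C\omega L^{2H+\delta}$ and $C\omega L^{n(2H+\delta)-2d}$. Taking $\delta$ small proves the first assertion.

For the second, let $Q'$ be the Euclidean $3$-neighbourhood of $Q$. By Lemma 6,
$$\mathsf n(Q)\le C_L\int_{Q'}\Big(\frac{\sup_{Q'}|u|}{|u(x)|}\Big)^{1/2}dx.$$
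Let $K$ be a large multiple, depending on $L$, of the $C^3$ norm of $G_r$ on a fixed box containing $Q_L^*$ and $\Psi^{-1}(Q')$. Then $\mathbb EK^2\le C_L$.

If $Q$ is bad, this norm controls $\zeta_r$, and hence controls $w_r=P\zeta_r+G_r$ in $C^2$ on that box. So for $x\in Q'$, the jet $\zeta^x$ at base point $x$ satisfies $|\zeta^x|\le K$, and the integrand is at most $\big(K/(|x|^H|v(x)|)\big)^{1/2}$.

If $k\ge1$, then $|x|^Hv(x)$ is the first coordinate of $\zeta^x$. The second part of Lemma 3 applies by Lemma 11(a), and gives the bound. If $k=0$, then $|x|^Hv(x)$ has variance bounded below by Lemma 10, and Hölder's inequality suffices. ∎

**Proposition 14.** *Let $N^{>\Lambda}(R)$ be the number of nodal domains in $B_R$ of diameter greater than $\Lambda$. Then*
$$\lim_{\Lambda\to\infty}\limsup_{R\to\infty}\frac{\mathbb EN^{>\Lambda}(R)}{A(R)}=0.$$

*Proof.* For each integer $r$ and dyadic $L\in[1,r/10]$, take the cells centred at a maximal $(L/r)$-separated subset of $S$. There are $O((r/L)^d)$ of them, and they cover the shell $\{||x|-r|\le1\}$.

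Fix a dyadic $L_0$, and discard the domains meeting a large fixed ball depending on $L_0$. Their expected number is finite by Lemma 6 and Hölder's inequality, since $\operatorname{Var}u(x)\ge c|x|^2$ on compact sets. The remaining domains are of two kinds.

*Domains meeting a good cell of size at least $L_0$.* Choose a point of the domain in such a cell. Among the good cells of the same radius $r$ containing that point, take one of maximal size $L$. Either $L>r/20$, or the point lies in a bad cell of size $2L$ and radius $r$.

For each $r$ there are $O(1)$ cells with $L>r/20$. Each cell of size $2L$ meets $O(1)$ cells of size $L$ and the same radius. By (5) and Lemma 13, the expected number of these domains is at most
$$CR+C\sum_{r\le R+1}\ \sum_{L>L_0}(r/L)^d\omega(r)L^{\kappa'}\le CR+CL_0^{\kappa'-d}A(R).$$

*Domains meeting only bad cells of size $L_0$.* Such a domain, if its diameter exceeds $\Lambda$, meets at least $c\Lambda/L_0$ of these cells. By Lemma 13, the expected number of such domains is at most
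$$\frac{CL_0}\Lambda\sum_{Q}\mathbb E[\mathsf n(Q);\,Q\text{ bad}]\le\frac{C_{L_0}}{\Lambda}A(R),$$
where the sum runs over the cells of size $L_0$ with radius between $r_1(L_0)$ and $R+1$.

Since $R=o(A(R))$ and $\kappa'<d$, the result follows by letting $R\to\infty$, then $\Lambda\to\infty$, and then $L_0\to\infty$. ∎

**Proof of Theorem 2.** Let $N_\iota(R)$ denote $N(R)$ or $N(R;\Sigma)$, according to the choice of $\iota$. Then
$$0\le N_\iota(R)-N_\Lambda(R)\le N^{>\Lambda/2}(R).$$
The constants $c_\Lambda$ are non-decreasing in $\Lambda$ and eventually positive. They are bounded, by (16), Proposition 14 and $\mathbb E\mathcal L>0$. So they converge to some $c_\infty\in(0,\infty)$. Applying (16) and Proposition 14 once more gives
$$\frac{N_\iota(R)}{A(R)}\to\frac{c_\infty}{n-\kappa}\,\mathcal L\quad\text{in }L^1.\qquad∎$$
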